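# Minimax Exponents for Conditional Generative Learning in Every Noise Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax integrated $W_1$ risk for learning the conditional law of $Y=G(X,Z)$. The generator $G$ has Hölder smoothness $\beta\ge1$, the noise $Z$ is uniform on a cube, and the covariate distribution is arbitrary. The result covers all covariate, response and noise dimensions $d_x,d_y,d_z$, with no rank, injectivity or density condition. The new range is $d_z>d_y$. For $d_y\ge2$, up to $2\beta-2$ additional noise coordinates cost nothing. The exponent then deteriorates until the Sard threshold $d_z=\beta d_y$. Past this threshold a further regime appears when $d_y+d_x/\beta<4$. We also obtain the exponent for unrestricted noise and every order of smoothness in the covariate. One estimator attains all these rates without knowing $\beta$ or $d_z$. The upper bound rests on an algebraic dimension count for polynomial pushforwards. The lower bound encodes many crossing trajectories in the binary digits of the noise.

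## 1. Introduction

Stochastic simulators and conditional generative models produce a response by applying a deterministic map to a covariate and to independent noise. We ask how accurately the resulting conditional distribution can be learned when this map is known only to be smooth.

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)$, where
$$
Y=G(X,Z),\qquad X\in[0,1]^{d_x},\quad Z\in[0,1]^{d_z},\quad Y\in[0,1]^{d_y},
$$
and $Z$ is uniform, independent of $X$, and unobserved. The generator is not identifiable. The target is the law $Q_x$ of $G(x,Z)$, and the loss is $W_1$ integrated against the law of $X$.

Park, Moon, and Kim [1] found the minimax rate over all covariate distributions when $x\mapsto Q_x$ is Hölder continuous of order at most one in Wasserstein distance. A metric Hölder condition cannot express more than one derivative. Smoothness of the generator can, and it is a standard assumption in the theory of generative models.

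For $d_z\le d_y$, a smooth generator is as hard to learn as a smooth density on a $d_z$-dimensional manifold. A simulator with many random inputs and few outputs has $d_z>d_y$, and there two natural predictions conflict. If the extra coordinates simply integrate out, the rate should be the one for $d_z=d_y$. If the entropy of the generator class decides, every coordinate should cost something.

Our main result shows that neither prediction holds in general. The sample size needed for accuracy $\epsilon$ is $\epsilon^{-1/\gamma}$ up to logarithms, where $1/\gamma$ is the largest of three explicit numbers. The first comes from smooth perturbations of a density. The second comes from generators that are locally constant on most of the noise cube and produce fractal laws. The third comes from superposing streams of mass that move at different velocities as $x$ varies.

The main difficulty is to show that extra noise coordinates can be free even though the generator may have critical points of every rank. We avoid classifying these points. For any polynomial map, we show that the pushforwards of polynomial weights of degree $N$ span a space whose dimension grows like $N$ to the dimension of the *target*. The bound is uniform in the coefficients of the map.

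### 1.1. Related work

Smooth pushforward models without covariates were studied by Schreuder, Brunel, and Dalalyan [2]. Lee, Kwon, and Chae [3] obtained the upper bound $n^{-\beta/(2\beta+d_z)}$, up to logarithms, and a lower bound with exponent $\beta/(2\beta+d_z-2)$. Stéphanovitch, Aamari, and Levrard [4] attained the latter exponent for arbitrary smooth generators on a torus of dimension $2\le d_z\le d_y$. It agrees with the exponent for smooth densities [5] and for densities on manifolds [6].

With covariates, Tang and Yang [7] treat densities on regular families of manifolds. Tamano and Imaizumi [8] treat a causal problem with smooth pushforward laws and a regular design. The first of our three exponents is the one familiar from these works, and we claim no novelty for it when $d_z\le d_y$. To our knowledge, matching bounds were not available for generators with $\beta>1$ and $d_z>d_y$.

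Several tools come from elsewhere. The estimator uses pairwise comparisons in the manner of Yatracos [9] and Baraud [10], applied separately at each scale. The covering bounds use local moments as in [11], and Maurey's sampling argument [12] in a multilevel form similar to [13]. The dimension count adapts Bernstein's filtration argument for holonomic modules [14]; see also [15]. The scale at which we replace a generator by polynomials is suggested by Yomdin's quantitative Sard theorem [16]. The locally constant generators descend from examples of Whitney [17] and Kaufman [18]. The geometry of moving streams is that of the Radon transform in random coefficient regression [19].

Section 2 states the results. Section 3 reduces estimation to covering numbers, Section 4 proves the upper bound, and Section 5 proves the lower bound. The appendices contain the selection argument, the covering estimates, and two estimates used in the lower bound.

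## 2. Main results

### 2.1. Statistical model and losses

Let $d_x\ge0$, $d_y\ge1$, $\mathcal X=[0,1]^{d_x}$, and $\mathcal Y=[0,1]^{d_y}$. When $d_x=0$, the set $\mathcal X$ is a point and the problem is unconditional. An estimator is a probability kernel $x\mapsto\widehat Q_x$ on $\mathcal Y$, jointly measurable in $x$ and the sample. For a joint law $P$ and a class $\mathcal P$, put
$$
\mathcal R_n(\widehat Q;P)=\mathbb E\int W_1(\widehat Q_x,Q_x)\,P_X(dx),\qquad
\mathcal R_n^\star(\mathcal P)=\inf_{\widehat Q}\sup_{P\in\mathcal P}\mathcal R_n(\widehat Q;P).
$$
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and constants written $C$, may depend on the dimensions, on $\beta$, and on the radius $L$ below. They never depend on $n$, $G$ or $P_X$.

### 2.2. Regularity classes

Fix $\beta\ge1$ and $L\ge1$, and let $m=\lceil\beta\rceil-1$. The norm $\|\cdot\|_{C^\beta}$ is the maximum of the supremum norms of all partial derivatives of order at most $m$ and the $(\beta-m)$-Hölder constants of those of order $m$. Distances in this definition are taken in the maximum norm. In both models below, $Y=G(X,Z)$ with $Z$ independent of $X$, and $P_X$ is any Borel probability measure on $\mathcal X$.

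**Assumption 2.1 (Finite noise dimension).** The noise is uniform on $[0,1]^{d_z}$, and $G:\mathcal X\times[0,1]^{d_z}\to\mathcal Y$ satisfies $\|G\|_{C^\beta}\le L$.

**Assumption 2.2 (Unrestricted noise, written $d_z=\infty$).** The noise is uniform on $[0,1]$, the map $G:\mathcal X\times[0,1]\to\mathcal Y$ is Borel, and $\|G(\cdot,z)\|_{C^\beta}\le L$ for every $z$.

Denote the classes of joint laws by $\mathcal P_{\beta,d_z}(L)$. Under Assumption 2.2, the laws $Q_x$ are the marginals of a random field with smooth paths, and each single $Q_x$ is arbitrary. By a measure isomorphism of the noise spaces, $\mathcal P_{\beta,\infty}(L)$ contains every $\mathcal P_{\beta,d_z}(L)$.

### 2.3. Conditional distribution estimation

Write $d_0=\min\{d_y,d_z\}$ and
$$
\alpha=\frac{d_x}{\beta}+\min\Big\{\frac{d_z}{\beta},\,d_y\Big\},\qquad
\lambda=\min\Big\{\Big(\frac{d_z}{\beta}-d_y\Big)_+,\ d_x\Big(1-\frac1\beta\Big)\Big\}.
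$$
Define
$$
\Gamma_1=2+\frac{d_x+(d_0-2)_+}{\beta},\qquad \Gamma_2=\alpha,\qquad \Gamma_3=\frac{2\alpha+4\lambda}{2+\lambda},\qquad
\frac1\gamma=\max\{\Gamma_1,\Gamma_2,\Gamma_3\}.
$$

**Theorem 2.3 (Minimax exponent).** *Fix $d_x\ge0$, $d_y\ge1$, $d_z\in\{1,2,\dots,\infty\}$, $\beta\ge1$, and $L\ge1$. There is a constant $C$ such that, for all large $n$,*
$$
n^{-\gamma}(\log n)^{-C}\ \le\ \mathcal R_n^\star\big(\mathcal P_{\beta,d_z}(L)\big)\ \le\ n^{-\gamma}(\log n)^{C}.
$$
*The lower bound holds already for uniform covariates. The upper bound is attained by an estimator that depends only on $n$, $d_x$ and $d_y$.*

The number $\Gamma_3$ is a weighted average of $\alpha$ and $4$. It exceeds $\Gamma_2$ exactly when $\lambda>0$ and $\alpha<4$. Table 1 lists the regimes for $d_y\ge2$.

**Table 1.** The exponent as the noise dimension grows, for $d_y\ge2$.

| Regime | $1/\gamma$ |
|---|---|
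| $d_z\le d_y$ | $2+\{d_x+(d_z-2)_+\}/\beta$ |
| $d_y\le d_z\le d_y+2\beta-2$ | $2+(d_x+d_y-2)/\beta$ |
| $d_y+2\beta-2\le d_z\le\beta d_y$ | $(d_x+d_z)/\beta$ |
| $d_z\ge\beta d_y$ and $d_y+d_x/\beta\ge4$ | $d_y+d_x/\beta$ |
| $d_z\ge\beta d_y$ and $d_y+d_x/\beta<4$ | $(2d_y+2d_x/\beta+4\lambda)/(2+\lambda)$ |

For example, take $d_x=0$, $d_y=4$, and $\beta=2$. Then $\gamma=1/3$ for $d_z=4,5,6$, $\gamma=2/7$ for $d_z=7$, and $\gamma=1/4$ for $d_z\ge8$. The last value is the exponent for arbitrary laws on $[0,1]^4$. The threshold $d_z=\beta d_y$ is where Sard's bound $d_z/\beta$ for the dimension of the critical values of rank zero reaches $d_y$.

**Corollary 2.4 (Unrestricted noise).** *For $d_z=\infty$, and for every $d_z\ge\beta d_y+(\beta-1)d_x$,*
$$
\frac1\gamma=\max\Big\{\frac{d_x}{\beta}+\max\{d_y,2\},\ \ \frac{2\beta d_y+(4\beta-2)d_x}{2\beta+(\beta-1)d_x}\Big\}.
$$

The first entry is the formula proved in [1] for unrestricted responses and $\beta\le1$. It therefore remains correct for every $\beta>1$ when $d_y\ge4$, but it can fail for $d_y\le3$. With $d_x=1$, $d_y=2$, and $\beta=2$, it predicts $n^{-2/5}$, whereas the true rate is $n^{-5/14}$ up to logarithms.

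## 3. Multiscale selection with unrestricted covariate distributions

For $0<\ell\le1$, let
$$
\mathcal F_\ell=\big\{f\in C^\infty(\mathbb R^{d_y}):\ \|\partial^af\|_\infty\le\ell^{1-|a|}\ \text{for all multi-indices }a\big\}.
$$
For a compactly supported distribution $S$ on $\mathbb R^{d_y}$, put $\|S\|_\ell=\sup_{f\in\mathcal F_\ell}|Sf|$. A *signal* is a family $S=(S_x)_{x\in\mathcal X}$ of such distributions, with seminorm $\|S\|_{\ell,\infty}=\sup_x\|S_x\|_\ell$. A bounded Borel map $F(x,z)$ defines the signal
$$
[F]_xf=\int f(F(x,z))\,dz .
$$
Thus $Q=[G]$. We have $\|[F]\|_{\ell,\infty}\le\ell$ and $\|[F]-[F']\|_{\ell,\infty}\lesssim\|F-F'\|_\infty$.

Let $\mathcal L=\{2^{-j}:0\le j\le\lceil\log_2n\rceil\}$. The next bound allows a different model to be selected at each scale.

**Proposition 3.1 (Selection at each scale).** *For each $\ell\in\mathcal L$, let $\mathcal D_\ell$ be a finite family of probability kernels from $\mathcal X$ to $\mathcal Y$, with weights satisfying $\sum_{R\in\mathcal D_\ell}e^{-w(R)}\le1$. There is an estimator such that, for every joint law $P$ with conditional kernel $Q$,*
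$$
\mathcal R_n(\widehat Q;P)\lesssim\sum_{\ell\in\mathcal L}\ \min_{R\in\mathcal D_\ell}\Big\{\|R-Q\|_{\ell,\infty}+\ell\sqrt{\frac{1+w(R)}{n}}\Big\}.
$$
*The constant depends only on $d_y$.*

Appendix A gives the proof. The right-hand side does not involve $P_X$, so it remains to bound covering numbers in $\|\cdot\|_{\ell,\infty}$.

## 4. Entropy of smooth generators and the minimax upper bound

### 4.1. An algebraic dimension bound

The exponent in the following lemma does not involve $d_z$, and the constant does not depend on the coefficients of $\Pi$.

**Lemma 4.1 (Polynomial pushforwards).** *Let $\Pi:\mathbb R^{d_x}\times\mathbb R^{d_z}\to\mathbb R^{d_y}$ be a polynomial map of degree at most $m$, and let $N\ge1$ be an integer. The signals on $[-1,1]^{d_x}$ given by*
$$
S_uf=\int_{[-1,1]^{d_z}}p(u,v)\,(\partial^af)(\Pi(u,v))\,dv,\qquad \deg p\le N,\quad |a|\le N,
$$
*span a space of dimension at most $CN^{d_x+d_y}$, where $C=C(d_x,d_y,d_z,m)$.*

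*Proof.* Let $\mathcal E_N$ be the space of distributions on $\mathbb R$ spanned by $t^i\mathbf 1_{[-1,1]}$ for $i\le(m+1)N$ and by $\delta^{(i)}_{\pm1}$ for $i<N$. Let $\mathcal U_N$ be its tensor power in the $d_x+d_z$ variables $(u,v)$. A partial derivative, or multiplication by a polynomial of degree at most $m$, maps $\mathcal U_N$ into $\mathcal U_{N+1}$.

For $U\in\mathcal U_N$ and $|a|\le N$, define a compactly supported distribution in $(u,v,y)$ by
$$
\langle D_{U,a},\varphi\rangle=\big\langle U,\ (\partial_y^a\varphi)(u,v,\Pi(u,v))\big\rangle .
$$
Let $F_N^0$ be the span of these distributions. The spaces $F_N^0$ increase with $N$, and $\dim F_N^0\lesssim N^{d_x+d_z+d_y}$. By the chain rule,
$$
\partial_{v_i}D_{U,a}=D_{\partial_{v_i}U,\,a}+\sum_{l=1}^{d_y}D_{U\partial_{v_i}\Pi_l,\ a+e_l},
$$
so $\partial_{v_i}F_N^0\subset F_{N+1}^0$.

Let $F_N^i$ be the image of $F_N^{i-1}$ under integration over $v_i$. Integration commutes with derivatives in the other variables, so $\partial_{v_i}F_N^{i-1}\subset F_{N+1}^{i-1}$. The operator $\partial_{v_i}$ is injective on compactly supported distributions, and integration over $v_i$ annihilates its range. Hence, for every $M\ge1$,
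$$
\dim F_{M+1}^i\le\dim F_{M+1}^{i-1}-\dim F_M^{i-1}.
$$
Summing over $N\le M<2N$ and using monotonicity gives $N\dim F_N^i\le\dim F_{2N}^{i-1}$. After $d_z$ steps we obtain $\dim F_N^{d_z}\lesssim N^{d_x+d_y}$.

For a signal $S$ in the stated span, the distribution $\varphi\mapsto\int_{[-1,1]^{d_x}}S_u\varphi(u,\cdot)\,du$ belongs to $F_N^{d_z}$. This correspondence is linear. It is injective because $u\mapsto S_uf$ is continuous. ∎

### 4.2. Covering bounds

Fix $0<\epsilon\le\ell\le1$, and put $h=\epsilon^{1/\beta}$ and $\Lambda=\log(e/\epsilon)$. We say that a family of signals has *complexity* $M$ if it can be covered by $\exp(C\Lambda^CM)$ balls of radius $C\Lambda^C\epsilon$ in $\|\cdot\|_{\ell,\infty}$. For $\epsilon\le\eta\le\ell$ and $b=\eta^{1/\beta}$, define
$$
\mathsf S(\eta)=\ell^{-d_y}\max\big\{h^{-d_x},\ (\eta/\epsilon)^2b^{-d_x}\big\},\qquad
\mathsf A(\eta)=b^{-d_x}\ell^{-d_y}(b/\ell)^{(d_z-\beta d_y)/(\beta-1)} .
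$$
The first quantity arises from sampling trajectories $G(\cdot,z)$, and the second from Lemma 4.1.

**Proposition 4.2 (Covering bounds).** *The family of kernels $[G]$ in the model has each of the following complexities:*

*(a) $\min\{\ell,h\}^{-d_x}\ell^{-d_0}$;*

*(b) $h^{-d_x-d_z}$, if $d_z<\infty$;*

*(c) $\mathsf S(\ell)$;*

*(d) $\mathsf A(\epsilon)$, and also $\mathsf A(\eta)+\mathsf S(\eta)$ for every $\eta\in[\epsilon,\ell]$, if $d_z<\infty$, $\beta>1$, and $\ell\le h$.*

*The constants depend on $\beta$ only through $\lceil\beta\rceil$.*

Appendix B gives the proof. In (d), the generator is split at amplitude $\eta$. Its coarse part is treated algebraically, and the remainder is treated by sampling.

### 4.3. Proof of the upper bound

Take $\epsilon=n^{-\gamma}$. We first show that for each $\ell\in[\epsilon,1]$ the model has a complexity $M$ with
$$
(\ell/\epsilon)^2M\lesssim\epsilon^{-1/\gamma}=n. \tag{4.1}
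$$
We repeatedly use the fact that a power of $\ell$ attains its maximum over an interval at an endpoint.

*Case 1: $\ell\ge h$.* By (a), the left side of (4.1) is $\epsilon^{-2}h^{-d_x}\ell^{2-d_0}\le\epsilon^{-\Gamma_1}$. This settles $\beta=1$. In the remaining cases, $\beta>1$ and $\epsilon\le\ell\le h$.

*Case 2: $d_z\le d_y$.* By (b), the left side is at most $\epsilon^{-2}h^{2-d_x-d_z}\le\epsilon^{-\Gamma_1}$.

*Case 3: $d_y<d_z\le\beta d_y$.* Take $M=\mathsf A(\epsilon)$. At $\ell=h$, the left side is $\epsilon^{-2}h^{2-d_x-d_y}\le\epsilon^{-\Gamma_1}$. At $\ell=\epsilon$, it is $h^{-d_x-d_z}=\epsilon^{-\Gamma_2}$.

*Case 4: $d_z>\beta d_y$ and $d_x\ge2\beta$.* Take $M=\mathsf S(\ell)=\ell^{-d_y}h^{-d_x}$. The two endpoint values are again bounded by $\epsilon^{-\Gamma_1}$ and $\epsilon^{-\Gamma_2}$.

*Case 5: $d_z>\beta d_y$ and $d_x<2\beta$.* Now $\mathsf S(\eta)=\ell^{-d_y}b^{-d_x}(\eta/\epsilon)^2$. Put
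$$
\varrho=\frac{\lambda\beta}{\beta-1}=\min\Big\{\frac{d_z-\beta d_y}{\beta-1},\,d_x\Big\}<2\beta,\qquad \ell_*=\epsilon^{2/(2+\lambda)}\in[\epsilon,h].
$$
For $\ell\le\ell_*$, take $M=\mathsf S(\ell)$. The left side of (4.1) is $(\ell/\epsilon)^4\ell^{-\alpha}$, with endpoint values $\epsilon^{-\Gamma_2}$ and $\epsilon^{-\Gamma_3}$.

For $\ell_*\le\ell\le h$, define $\eta$ by
$$
(\eta/\epsilon)^2=(\eta^{1/\beta}/\ell)^{\varrho}.
$$
Since $\varrho<2\beta$, the solution is proportional to a nonpositive power of $\ell$. It equals $\ell_*$ at $\ell=\ell_*$ and $\epsilon$ at $\ell=h$, so $\epsilon\le\eta\le\ell$. If $\varrho<d_x$, then $d_z<\infty$ and $\mathsf A(\eta)=\mathsf S(\eta)$, and we use (d). If $\varrho=d_x$, then (a) gives $\ell^{-d_x-d_y}=\mathsf S(\eta)$. In both cases we may take $M=\mathsf S(\eta)$. The left side of (4.1) equals $\epsilon^{-\Gamma_3}$ at $\ell_*$ and is at most $\epsilon^{-\Gamma_1}$ at $h$. This proves (4.1).

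To construct the estimator, consider all models with
$$
d_z\in\{1,\dots,n\}\cup\{\infty\},\qquad L\in\{1,\dots,n\},\qquad \beta\in[1,n]\cap n^{-1}\mathbb Z .
$$
For each model, each $\ell\in\mathcal L$, and each radius $2^{-i}$ with $-1\le i\le n$, take a smallest net in $\|\cdot\|_{\ell,\infty}$ consisting of kernels from that model. These nets are finite by (a). Let $\mathcal D_\ell$ be their disjoint union. Give an element of a net $\mathcal N$ the weight $\log|\mathcal N|$ plus the logarithm of the number of nets. The second term is $O(\log n)$.

For large $n$, the true model is contained in the listed model with parameters $d_z$, $\lceil L\rceil$, and $\beta'=\lfloor n\beta\rfloor/n$, because $\lceil\beta'\rceil=\lceil\beta\rceil$. The exponent $\gamma$ is locally Lipschitz in $\beta$, so replacing $\beta$ by $\beta'$ changes $n^{-\gamma}$ by a bounded factor.

Moving the centers of a cover into the model at most doubles its radius. By (4.1) and $\gamma\le1/2$, every term with $\ell\ge\epsilon$ in Proposition 3.1 is therefore at most $C\epsilon(\log n)^C$. For $\ell<\epsilon$, a net with one element gives the bound $C\ell$. Summing over the $O(\log n)$ scales proves the upper bound in Theorem 2.3. ∎

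## 5. Minimax lower bounds

Throughout this section $P_X$ is uniform. We may assume $d_z<\infty$, since $\mathcal P_{\beta,\infty}(L)$ contains finite-dimensional models with the same exponent.

### 5.1. Hypercubes with overlapping perturbations

We identify $\mathbb R^{d_0}$ with the first $d_0$ response coordinates. The generators below need not take values in $\mathcal Y$; the lemma accounts for the rescaling.

**Lemma 5.1 (Overlapping hypercube).** *Let $G^\theta$, $\theta\in\{-1,1\}^I$, be $\mathbb R^{d_0}$-valued generators with $\|G^\theta\|_{C^\beta}\le B$ and conditional laws*
$$
Q_x^\theta=Q_x^0+A\sum_{i\in I}\theta_i\phi_i(x,y)\,dy .
$$
*Let $P^\theta$ and $P^0$ be the corresponding joint laws. Suppose that the $\phi_i$ are smooth and supported in a fixed bounded set, and that $|I|$ and the $C^2$ norms of the $\phi_i$ are bounded by a fixed power of $n$. Suppose also that, for some $\ell\le1$ and $V\ge1$:*

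*(i) every point lies in at most $V$ of the supports, and $|\nabla_y\phi_i|\lesssim1/\ell$;*

*(ii) $\|\sum_ic_i\phi_i\|_{L^2(dx\,dy)}^2\ge\sigma^2\sum_ic_i^2$ for all real $c_i$;*

*(iii) $|I|\ge1/c_0$, and the average of $\chi^2(P^\theta\|P^0)$ over $\theta$ is at most $c_0|I|/n$.*

*Here $c_0>0$ is a small absolute constant. Then*
$$
\mathcal R_n^\star\gtrsim\frac{A\sigma^2|I|\,\ell}{B\sqrt{V\log n}} .
$$

Appendix C gives the proof. Both applications use the same perturbation. Fix a nonzero $\psi\in C_c^\infty((-\frac18,\frac18)^{d_0})$, scaled so that $\phi=\partial_1^{d_x+1}\psi$ satisfies $\|\phi\|_\infty\le1/2$. For $|\tau|\le1$, let $H_\tau$ be the inverse of the diffeomorphism
$$
y\mapsto y+\tau\,\partial_1^{d_x}\psi(y)\,e_1 .
$$
Then $H_\tau$ pushes Lebesgue measure to $(1+\tau\phi)\,dy$ and is the identity outside $(-\frac18,\frac18)^{d_0}$. Moreover, $H_\tau(y)-y$ is $\tau$ times a smooth function of $(\tau,y)$.

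The *core* of a box is the concentric box with half the side lengths. For a cube $a\subset\mathcal X$, let $\chi_a$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, supported in the core of $a$. When $d_x=0$, put $\chi_a=1$.

### 5.2. Smooth density perturbations

Divide $\mathcal X$ into cubes $a$ of side $h$, and $[0,1]^{d_0}$ into cubes of side $t$ with centers $c$. Take $t=h$ if $d_0\ge2$, and let $t$ be a small constant if $d_0=1$. Put $A=h^\beta/t$. For $x\in a$ and $z'=(z_1,\dots,z_{d_0})$ in the cube centered at $c$, set
$$
G^\theta(x,z)=c+t\,H_{A\theta_{a,c}\chi_a(x)}\big((z'-c)/t\big).
$$
The derivatives of order $r$ of $G^\theta-z'$ are $O(h^{\beta-r})$, so $B\lesssim1$. The conditional density is $1+A\sum_{a,c}\theta_{a,c}\chi_a(x)\phi((y-c)/t)$.

Lemma 5.1 applies with $\ell=t$, $V=1$, $|I|=h^{-d_x}t^{-d_0}$, $\sigma^2\asymp1/|I|$, and $\chi^2\le A^2$. Condition (iii) holds for some $h$ with $h^{-\beta\Gamma_1}\asymp n$. Hence
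$$
\mathcal R_n^\star\gtrsim n^{-1/\Gamma_1}(\log n)^{-1/2}. \tag{5.1}
$$
If $d_z\le d_y$, then $\Gamma_2=\Gamma_3\le\Gamma_1$, and the lower bound is proved.

### 5.3. Trajectories encoded in the digits of the noise

Assume $d_z>d_y$. Let $\mu=\min\{d_z/\beta,d_y\}$ and $\lambda'\in\{0,\lambda\}$, so that $\mu+\lambda'\le d_z/\beta$. We prove
$$
\mathcal R_n^\star\gtrsim n^{-(2+\lambda')/(2\alpha+4\lambda')}(\log n)^{-\beta-3/2}. \tag{5.2}
$$
The two choices of $\lambda'$ give $\Gamma_2$ and $\Gamma_3$.

For a large integer $J$, put $\ell=2^{-J}$, $b=2^{-\lceil J/\beta\rceil}$, and $\delta=c_1/J$, where $c_1$ is a small constant. Let $\varsigma$ be the square wave $(-1)^{\lfloor u\rfloor}$ convolved with a smooth probability density supported in $[-\delta,\delta]$, obtained by rescaling a fixed one. Then $|\varsigma^{(r)}|\lesssim\delta^{-r}$, and $\varsigma$ has a bounded primitive.

We use the following observation twice. Consider $O(J)$ functions $u\mapsto\varsigma(2^iu_l)$ on a unit cube, and a dyadic grid of boxes that refines the jumps of all the corresponding square waves. Call a box *good* if every function equals its square wave on the core. **At least half of the boxes are good.** Indeed, if the middle half of a grid interval comes within $\delta2^{-i}$ of $2^{-i}\mathbb Z$, then the whole interval lies within $4\delta2^{-i}$ of that set. Each function therefore spoils volume at most $8\delta$.

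*Step 1: increments.* We define maps $g:\mathcal X\to\mathbb R^{d_y}$, each with a scale $t(g)\le1$. The *position increments* are the constants
$$
g=\ell\,2^{\lfloor j/d_y\rfloor}e_{1+(j\bmod d_y)},\qquad 0\le j<\lfloor\mu J\rfloor,\qquad t(g)=|g|^{1/\beta}.
$$
If $\lambda'>0$, then $d_x\ge1$ and $\beta>1$, and we add the *velocity increments*
$$
g(x)=2^r\frac{\ell}{b}\Big(\int_0^{x_l}\varsigma(u/t)\,du\Big)e_1,\qquad t=t(g)=b\,2^{\lfloor r/(\beta-1)\rfloor},
$$
for $1\le l\le d_x$ and $0\le r<\lfloor\lambda'J/d_x\rfloor$. Since $2^r\ell/b\asymp t^{\beta-1}$, increments of both kinds satisfy
$$
\|\partial^ag\|_\infty\lesssim t(g)^\beta\,(\delta\,t(g))^{-|a|}. \tag{5.3}
$$

For $0\le p\le J$, we count the increments with $t(g)^\beta\ge2^{-p}$. A position increment must have $j\ge\mu(J-p)$, which leaves at most $\mu p+O(1)$ choices. A velocity increment must have $r\ge(J-p)(1-1/\beta)$. Since $\lambda'\le d_x(1-1/\beta)$, this leaves at most $\lambda'p+O(1)$ choices. The same bounds hold trivially for $p>J$. Listing all increments as $g_1,\dots,g_N$ by decreasing scale, we obtain
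$$
t(g_q)\lesssim2^{-q/d_z},\qquad 2^N\asymp\ell^{-\mu-\lambda'}. \tag{5.4}
$$

*Step 2: the base generator.* Let $l(q)\in\{1,\dots,d_z\}$ be congruent to $q$ modulo $d_z$, and put
$$
G_0(x,z)=\sum_{q=1}^N\varsigma\big(2^{\lceil q/d_z\rceil}z_{l(q)}\big)\,g_q(x).
$$
By (5.3) and (5.4), the $q$th summand also satisfies (5.3), now with derivatives in $(x,z)$. Its $C^\beta$ norm is thus $O(\delta^{-\beta})$. It follows that $\|G_0\|_{C^\beta}\lesssim J^{\beta+1}$, while (5.4) gives $\|G_0\|_\infty\lesssim1$.

The $N$ square waves are binary digits of the coordinates of $z$. They divide the noise cube into $2^N$ congruent boxes, indexed by the sign patterns $\omega\in\{-1,1\}^N$. The sides are $\gtrsim b$, because $N\le d_zJ/\beta$. On the core $D_\omega$ of a good box,
$$
G_0(x,z)=y_\omega(x):=\sum_q\omega_qg_q(x).
$$
Split $\omega=(\omega',\omega'')$ into position and velocity signs. Then
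$$
y_\omega(x)=p_{\omega'}+u_{\omega''}(x)\,e_1,
$$
where the $p_{\omega'}$ are distinct points of a translate of $2\ell\mathbb Z^{d_y}$. The trajectories with a common $\omega''$ form one stream, and the number of streams is $V\asymp\ell^{-\lambda'}$.

Divide $\mathcal X$ into cubes of side $b$, and apply the observation to the functions $\varsigma(x_l/t)$ from Step 1. On the core of each good cube, the $u_{\omega''}$ are affine. Their gradients are distinct points of a translate of $(2\ell/b)\mathbb Z^{d_x}$.

*Step 3: perturbations.* Write $v=(v',v'')\in\mathbb R^{d_y}\times\mathbb R^{d_z-d_y}$. Choose $\zeta\in C_c^\infty((-\frac12,\frac12)^{d_z})$ equal to one on $[-\frac14,\frac14]^{d_z}$. Choose a nonzero $\zeta_1\in C_c^\infty((-\frac14,\frac14)^{d_z-d_y})$ with values in $[0,1]$. Put
$$
\Phi_\tau(v)=\zeta(v)\,H_{\tau\zeta_1(v'')}(v').
$$
This map depends on $\tau$ only inside $[-\frac14,\frac14]^{d_z}$. For $v$ uniform on $[-\frac12,\frac12]^{d_z}$, the law of $\Phi_\tau(v)$ is therefore the law of $\Phi_0(v)$ plus $\tau(\int\zeta_1)\phi\,dy$. The law of $\Phi_0(v)$ dominates a positive multiple of Lebesgue measure on $[-\frac14,\frac14]^{d_y}$.

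Let $I$ consist of the pairs $(a,\omega)$ of a good covariate cube and a good noise box. For $z\in D_\omega$, let $v\in[-\frac12,\frac12]^{d_z}$ be its affinely rescaled position in $D_\omega$. With a small constant $\kappa>0$, set
$$
G^\theta(x,z)=G_0(x,z)+\kappa\ell\,\Phi_{\sum_a\theta_{a,\omega}\chi_a(x)}(v),
$$
and set $G^\theta=G_0$ outside the $D_\omega$. The added term has derivatives of order $r$ bounded by $C\ell b^{-r}$, so $B\lesssim J^{\beta+1}$. The conditional laws have the form required in Lemma 5.1, with
$$
\phi_{a,\omega}(x,y)=\chi_a(x)\,\phi\Big(\frac{y-y_\omega(x)}{\kappa\ell}\Big),\qquad A\asymp2^{-N}\ell^{-d_y},\qquad |I|\asymp2^Nb^{-d_x}.
$$

*Step 4: the conditions of Lemma 5.1.* Supports within one stream are disjoint, which gives (i). Different streams overlap, but their distinct velocities make them almost orthogonal. Lemma C.1 shows that (ii) holds with $\sigma^2\asymp\ell^{d_y}b^{d_x}$ once $\kappa$ is small enough. In particular, $A\sigma^2|I|\asymp1$.

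By Step 3, the absolutely continuous part of $Q_x^0$ has a density $q_x^0\gtrsim A\sum_i\phi_i^2$. Averaging over the signs removes the cross terms, so
$$
\mathbb E_\theta\,\chi^2(P^\theta\|P^0)=\iint\frac{A^2\sum_i\phi_i^2}{q_x^0}\,dy\,dx
\lesssim A\,\Big|\bigcup_i\operatorname{supp}\phi_i\Big|
\lesssim A\min\{2^N\ell^{d_y},1\}\lesssim\frac1V .
$$
In the last step, either $\lambda'=0$ and $V=1$, or $\mu=d_y$ and $A\asymp1/V$.

Since $V|I|\asymp\ell^{-\alpha-2\lambda'}$, condition (iii) holds for some $J$ with $\ell^{-\alpha-2\lambda'}\asymp n$. Lemma 5.1 then gives
$$
\mathcal R_n^\star\gtrsim\ell^{1+\lambda'/2}J^{-\beta-1}(\log n)^{-1/2},
$$
which is (5.2). Together with (5.1), this completes the proof of Theorem 2.3. ∎

Corollary 2.4 follows by substituting $\alpha=d_y+d_x/\beta$ and $\lambda=d_x(1-1/\beta)$.

## 6. Discussion

Noise coordinates beyond the response dimension affect the exponent through degenerate generators. For $d_y\ge2$, Lemma 4.1 shows that the first $2\beta-2$ of them are harmless, whatever the critical set looks like. Further coordinates encode the positions of a fractal law. Once positions fill the response space, the remaining coordinates encode velocities, and these matter only when $d_y+d_x/\beta<4$.

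Theorem 2.3 identifies the exponent but not the power of the logarithm, which is known to be nontrivial in dimension two [1]. The estimator searches over exponentially large nets, and we do not know whether these rates can be attained in polynomial time. We also leave open the exponents for $d_z>d_y$ under $W_p$ loss with $p>1$, and under different finite orders of smoothness in $x$ and $z$.

## Appendix A. Preliminaries and multiscale selection

We use three classical facts from approximation theory; see [20].

- *Bernstein's inequality.* A bounded function $g$ with spectrum in $[-N,N]^K$ satisfies $\|\partial^ag\|_\infty\le N^{|a|}\|g\|_\infty$.
- *Markov's inequality.* A polynomial $p$ of degree $N$ on $[-1,1]$ satisfies $\|p'\|_\infty\le N^2\|p\|_\infty$.
- *Jackson's theorem.* The tensor de la Vallée Poussin mean on the torus is convolution with a kernel that is even and of degree at most $2N$ in each variable, and has bounded $L^1$ norm. It approximates $g$ uniformly within $CN^{-\beta}\|g\|_{C^\beta}$.

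Every $f\in\mathcal F_\ell$ extends to an entire function, because for real $y$ and complex $\zeta$,
$$
\sum_{|a|=i}\frac{|\partial^af(y)\,\zeta^a|}{a!}\le\ell\,\frac{(|\zeta|_1/\ell)^i}{i!}. \tag{A.1}
$$

*Proof of Proposition 3.1.* Let $f$ be $1$-Lipschitz on $\mathcal Y$ with $f(0)=0$. Extend it to a $1$-Lipschitz function on $\mathbb R^{d_y}$ bounded by $\sqrt{d_y}$. Let $\varphi$ be a real Schwartz function with integral one and spectrum in $[-1,1]^{d_y}$, and put $\varphi_\ell=\ell^{-d_y}\varphi(\cdot/\ell)$. Then $\|f-f*\varphi_\ell\|_\infty\lesssim\ell$. By Bernstein's inequality, $f*\varphi_1\in C\mathcal F_1$ and $f*\varphi_\ell-f*\varphi_{2\ell}\in C\mathcal F_\ell$. Kantorovich–Rubinstein duality gives, for probability measures on $\mathcal Y$,
$$
W_1(\nu,\nu')\lesssim\sum_{\ell\in\mathcal L}\|\nu-\nu'\|_\ell+n^{-1}. \tag{A.2}
$$

Fix $\ell$ and write $\Delta(R,R')=\int\|R_x-R'_x\|_\ell\,P_X(dx)$. For each pair in $\mathcal D_\ell$, choose a Borel function $f^{R,R'}$ such that $f^{R,R'}(x,\cdot)\in\mathcal F_\ell$, $f^{R',R}=-f^{R,R'}$, and
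$$
(R_x-R'_x)f^{R,R'}(x,\cdot)\ge\|R_x-R'_x\|_\ell-n^{-1}.
$$
This can be done by taking the first suitable element of a countable subset of $\mathcal F_\ell$ that is dense for uniform convergence on $\mathcal Y$. Put
$$
T(R,R')=\frac1n\sum_{i=1}^n\big\{R_{X_i}f^{R,R'}(X_i,\cdot)-f^{R,R'}(X_i,Y_i)\big\},\qquad t(R,R')=\mathbb E\,T(R,R').
$$
Then
$$
t(R,R')\le\Delta(R,Q),\qquad t(R,R')+t(R',R)\ge\Delta(R,R')-n^{-1}. \tag{A.3}
$$

Let $\pi(R)=\ell\sqrt{8w(R)/n}$ and
$$
\xi=\max_{R,R'}\big(|T(R,R')-t(R,R')|-\pi(R)-\pi(R')\big)_+ .
$$
The summands of $T$ lie in $[-2\ell,2\ell]$. Hoeffding's inequality and a union bound give $\Pr(\xi>u)\le2e^{-nu^2/(8\ell^2)}$, so $\mathbb E\xi\lesssim\ell/\sqrt n$.

Define $K(R)=\max_{R'}\{T(R,R')-\pi(R')\}$, and let $\widehat R$ minimize $K+\pi$. For every $R$ we have $K(R)\le\Delta(R,Q)+\pi(R)+\xi$, and hence
$$
t(\widehat R,R)\le K(\widehat R)+\pi(\widehat R)+2\pi(R)+\xi\le\Delta(R,Q)+4\pi(R)+2\xi .
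$$
By (A.3) and the triangle inequality,
$$
\Delta(\widehat R,Q)\le3\Delta(R,Q)+4\pi(R)+2\xi+n^{-1}. \tag{A.4}
$$

Call this selected kernel $\widehat R^\ell$. Fix a countable $W_1$-dense sequence of probability measures on $\mathcal Y$. Let $\widehat Q_x$ be its first element that minimizes $\nu\mapsto\sum_\ell\|\nu-\widehat R^\ell_x\|_\ell$ to within $n^{-1}$. This rule is measurable, and
$$
\sum_\ell\|\widehat Q_x-Q_x\|_\ell\le2\sum_\ell\|\widehat R^\ell_x-Q_x\|_\ell+n^{-1}.
$$
Integrate and apply (A.2) and (A.4). The accumulated tolerances are $O(\log(en)/n)$ and are absorbed by the term $\ell=1$. ∎

## Appendix B. Covering bounds

We use two elementary properties of complexity. First, the complexity of a sum of $O(\Lambda)$ families is at most the sum of their complexities. Second, suppose that every member of a family of seminorm at most one lies within $C\epsilon$ of one of $e^{C\Lambda M}$ linear spaces, each of dimension at most $C\Lambda^CM$. Then the family has complexity $M$, by the volumetric covering bound.

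Let $G_\eta(\cdot,z)$ be the piecewise Taylor polynomial of $G(\cdot,z)$ of degree $m$ on a dyadic partition of $\mathcal X$ with side in $(\eta^{1/\beta}/2,\eta^{1/\beta}]$. Then $\|G-G_\eta\|_\infty\lesssim\eta$.

### B.1. Local moments

*Proof of Proposition 4.2(a).* Partition $\mathcal X$ into dyadic cubes of side comparable to, and at most, $\min\{\ell,h\}$. On a cube with center $x_0$, let $F(\cdot,z)$ be the Taylor polynomial of $G(\cdot,z)$ at $x_0$, so that $|F-G|\lesssim\epsilon$.

Let $c(z)$ be a point of $\ell\mathbb Z^{d_y}$ nearest to $G(x_0,z)$, with a fixed rule for ties. Then $|F(x,z)-c(z)|\lesssim\ell$ on the cube. The map $c$ takes $O(\ell^{-d_0})$ values, because $G$ is bounded and, for finite $d_z$, Lipschitz in $z$. There are at most $\exp(C\Lambda\ell^{-d_0})$ possibilities for its range.

Expand $f(F(x,z))$ around $c(z)$ up to order $C\Lambda$. By (A.1), the remainder is at most $\epsilon$. After integration in $z$, the expansion is a linear combination of the signals $f\mapsto x^{a'}\partial^af(c)$, where $c$ is in the range and $|a|,|a'|\lesssim\Lambda$. These span a space of dimension $O(\Lambda^{d_x+d_y}\ell^{-d_0})$. Take the direct sum over the covariate cubes. ∎

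*Proof of Proposition 4.2(b).* Approximate $G$ within $C\epsilon$ by piecewise Taylor polynomials in $(x,z)$ on cubes of side comparable to $h$. Round each coefficient to a multiple of $\epsilon$. There are $O(h^{-d_x-d_z})$ coefficients, each with at most $C/\epsilon$ possible values. ∎

### B.2. Sampling trajectories

**Lemma B.1.** *Let $\epsilon\le\eta\le\ell$. Let $E$ and $E'$ be linear spaces of dimension $O(\eta^{-d_x/\beta})$, each consisting of piecewise polynomial maps of degree $O(1/\epsilon)$ on a dyadic partition of $\mathcal X$ with side $\gtrsim\epsilon$. Consider uniformly bounded Borel maps $F,F'$ with $F(\cdot,z)\in E$, $F'(\cdot,z)\in E'$, and $\|F-F'\|_\infty\lesssim\eta$. The signals $[F]-[F']$ have complexity $\mathsf S(\eta)$. If $\eta=\ell$, so do the signals $[F]$.*

*Proof.* Draw $n_0=\lceil\Lambda\ell^{-d_y}(\eta/\epsilon)^2\rceil$ independent noise points $z_i$. Put
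$$
\widetilde S_x=\frac1{n_0}\sum_i\big(\delta_{F(x,z_i)}-\delta_{F'(x,z_i)}\big),\qquad e(x)=\big\|\widetilde S_x-[F]_x+[F']_x\big\|_\ell .
$$
Fix $x$, and let $c(z)$ be a point of $\ell\mathbb Z^{d_y}$ nearest to $F(x,z)$. With $u=(F-c)/\ell$ and $u'=(F'-c)/\ell$,
$$
f(F)-f(F')=\sum_c\sum_a\frac{\ell^{|a|}\partial^af(c)}{a!}\,\mathbf 1\{c(z)=c\}\,(u^a-u'^a).
$$
Here $|\ell^{|a|}\partial^af(c)|\le\ell$, and $|u^a-u'^a|\le C^{|a|}\eta/\ell$ when $c(z)=c$. Let $p_c=\Pr(c(Z)=c)$, which is nonzero for $O(\ell^{-d_y})$ grid points. Bounding each empirical average by its standard deviation gives
$$
\mathbb E\,e(x)\le\sum_a\frac{C^{|a|}\eta}{a!}\sum_c\sqrt{p_c/n_0}\lesssim\eta\sqrt{\ell^{-d_y}/n_0}\le\epsilon .
$$

Changing one $z_i$ changes $e(x)$ by $O(\eta/n_0)$. The bounded differences inequality gives $\Pr\{e(x)>\mathbb E\,e(x)+s\epsilon\}\le\exp(-\Lambda s^2/C)$. By Markov's inequality for polynomials, $e$ is Lipschitz with constant $e^{C\Lambda}$ on each cube of the finer partition. A union bound over $e^{C\Lambda}$ points therefore yields a realization with $\sup_xe(x)\lesssim\epsilon$.

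Replace each of the $2n_0$ sampled trajectories by an element of an $\epsilon$-net of a bounded ball in $E$ or $E'$. The number of resulting signals is at most $\exp(Cn_0\eta^{-d_x/\beta}\Lambda)$, which proves the first assertion. For the second, omit $F'$ and use $|u^a|\le C^{|a|}$. ∎

*Proof of Proposition 4.2(c).* For $\eta\in[\epsilon,\ell]$, telescope $[G_\eta]-[G]$ along $G_\eta,G_{\eta/2},\dots$, stopping at an index in $[\epsilon,2\epsilon)$. The remainder is $O(\epsilon)$, and there are $O(\Lambda)$ differences. Since $\mathsf S$ is nondecreasing, Lemma B.1 shows that
$$
\text{the signals }[G_\eta]-[G]\text{ have complexity }\mathsf S(\eta). \tag{B.1}
$$
Take $\eta=\ell$, and apply the second assertion of the lemma to $[G_\ell]$. ∎

### B.3. Reduction to polynomial pushforwards

*Proof of Proposition 4.2(d).* Let $K=d_x+d_z$ and $b=\eta^{1/\beta}$. Since $\eta\le\ell\le b$, the number $s_0=(\ell/b)^{1/(\beta-1)}$ lies in $[b,1]$. Choose a dyadic $s\in(s_0/2,s_0]$ and put $N=\lceil s_0/b\rceil$. Then
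$$
(s/N)^\beta\le\eta,\qquad s^\beta/N\le\ell,\qquad N/s\lesssim1/b,\qquad s^{-K}N^{d_x+d_y}\lesssim\mathsf A(\eta). \tag{B.2}
$$

*Step 1: local approximation.* Partition $[0,1]^K$ into cubes of side $s$, and rescale each one to $[-1,1]^K$. On a given cube write $G=\Pi+\xi$, where $\Pi$ is the Taylor polynomial of degree $m$ with its coefficients rounded to multiples of $s^\beta$. There are at most $e^{C\Lambda}$ possible polynomials $\Pi$, and $\|\xi\|_{C^\beta}\lesssim s^\beta$.

Substitute $\cos\vartheta_1,\dots,\cos\vartheta_K$ for the coordinates, and let $\xi_N$ be the de la Vallée Poussin mean of $\xi$. It is even in each $\vartheta_i$, so it is an algebraic polynomial of degree at most $2N$ in each original coordinate. Moreover,
$$
\|\xi-\xi_N\|_\infty\lesssim(s/N)^\beta\le\eta,\qquad \|\xi_N\|_\infty+\|\nabla_\vartheta\xi_N\|_\infty\lesssim s^\beta .
$$
Let $G^*$ equal $\Pi+\xi_N$ on each cube. Then $\|G^*-G\|_\infty\lesssim\eta$. The trajectories $G^*(\cdot,z)$ lie in a fixed piecewise polynomial space of dimension $O((N/s)^{d_x})=O(b^{-d_x})$.

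*Step 2: separating $\xi_N$ from the test function.* Bernstein's inequality and Taylor's formula give, when $|\operatorname{Im}\vartheta_i|\le1/N$ for all $i$,
$$
|\xi_N(\vartheta)-\xi_N(\operatorname{Re}\vartheta)|\lesssim s^\beta/N\le\ell .
$$
Fix $f\in\mathcal F_\ell$ and a real vector $y$. By (A.1), the function $\vartheta\mapsto f(y+\xi_N(\vartheta))$ is analytic and bounded by $C\ell$ on this region. Its Fourier coefficient at $\nu\in\mathbb Z^K$ is thus at most $C\ell e^{-|\nu|_1/N}$.

Let $\mathsf P$ be the Fourier projection onto $|\nu|_\infty\le N'$, where $N'=\lceil C_1N\Lambda\rceil$. Since $N\lesssim1/\epsilon$, a sufficiently large $C_1$ gives
$$
\big\|f(y+\xi_N)-\mathsf P\{f(y+\xi_N)\}\big\|_\infty\lesssim\ell N^Ke^{-N'/N}\lesssim\epsilon .
$$
Next, $\|\xi_N\|_\infty\lesssim N\ell$ by (B.2). By (A.1), the Taylor expansion of $f(y+\xi_N)$ around $y$ up to order $N'$ has remainder at most $2^{-N'}$. The norm of $\mathsf P$ on $L^\infty$ is at most $(2N'+1)^K$. Applying $\mathsf P$ to the expansion therefore gives
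$$
\Big\|f(y+\xi_N)-\sum_{|a|\le N'}\partial^af(y)\,p_a\Big\|_\infty\lesssim\epsilon,\qquad p_a=\frac{\mathsf P(\xi_N^a)}{a!}. \tag{B.3}
$$
The $p_a$ are algebraic polynomials of degree at most $KN'$ in the original coordinates. They depend on neither $f$ nor $y$.

*Step 3: counting.* The bound (B.3) is uniform in $y$, so at each point of the cube we may take $y$ to be the value of $\Pi$ there. Integrate over the noise coordinates. The contribution of the cube to $[G^*]$ is then within $C\epsilon s^{d_z}$ of the space in Lemma 4.1, with $KN'$ in place of $N$. That space depends only on $\Pi$ and has dimension $O((N\Lambda)^{d_x+d_y})$.

Each $x$ receives contributions from $s^{-d_z}$ cubes. Hence $[G^*]$ lies within $C\epsilon$ of one of $\exp(C\Lambda s^{-K})$ linear spaces of dimension $O(s^{-K}(N\Lambda)^{d_x+d_y})$. By (B.2), the signals $[G^*]$ have complexity $\mathsf A(\eta)$.

If $\eta=\epsilon$, then $\|[G^*]-[G]\|_{\ell,\infty}\lesssim\epsilon$, which proves the first assertion. In general,
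$$
[G]=[G^*]+\big([G_\eta]-[G^*]\big)+\big([G]-[G_\eta]\big).
$$
The last two terms have complexity $\mathsf S(\eta)$, by Lemma B.1 and (B.1).

Throughout this appendix, $\beta$ enters the constants only through Taylor's formula, Jackson's theorem, and the rounding of scales to powers of two. These constants are uniform for $\beta\in(m,m+1]$. ∎

## Appendix C. Estimates for the lower bounds

*Proof of Lemma 5.1.* Draw $\theta$ uniformly. At each point, every component of $\nabla_y\sum_i\theta_i\phi_i$ is a sum of at most $V$ independent centered terms of size $O(1/\ell)$. Apply Hoeffding's inequality on a grid of $n^C$ points, and use the $C^2$ bounds between grid points. With probability at least $3/4$,
$$
\Big\|\nabla_y\sum_i\theta_i\phi_i\Big\|_\infty\lesssim\frac{\sqrt{V\log n}}{\ell}.
$$
By (iii), we also have $\chi^2(P^\theta\|P^0)\le4c_0|I|/n$ with probability at least $3/4$. At least half of the vertices have both properties.

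A Hamming ball of radius $|I|/4$ contains at most $2^{|I|}e^{-|I|/8}$ vertices. We can therefore choose at least $e^{|I|/8}/2$ vertices with both properties and with mutual distances at least $|I|/4$. For two of them, let $f=\sum_i(\theta_i-\theta_i')\phi_i$. By (ii), $\|f\|_2^2\ge\sigma^2|I|$. Using $f(x,\cdot)$ as a test function gives
$$
\int W_1(Q_x^\theta,Q_x^{\theta'})\,dx\gtrsim\frac{\ell}{\sqrt{V\log n}}\,A\|f\|_2^2\ge\frac{A\sigma^2|I|\,\ell}{\sqrt{V\log n}} .
$$

The Kullback–Leibler divergence of each $n$-sample law from $(P^0)^{\otimes n}$ is at most $4c_0|I|$. For small $c_0$, Fano's inequality [21] shows that every test among the chosen vertices has average error probability at least $1/2$. Decoding an estimator to a nearest vertex turns the separation into a risk bound.

Finally, replace $G^\theta$ by $\frac12(1,\dots,1)+G^\theta/(2B)$. The new generators satisfy Assumption 2.1. This affine change divides $W_1$ by $2B$ and leaves the divergences unchanged. ∎

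**Lemma C.1 (Almost orthogonality of streams).** *For a sufficiently small constant $\kappa$, the functions $\phi_{a,\omega}$ of Section 5.3 satisfy condition (ii) of Lemma 5.1 with $\sigma^2\asymp\ell^{d_y}b^{d_x}$.*

*Proof.* All these functions have the same squared norm, which we write as $2\sigma^2$. It is a fixed multiple of $(\kappa\ell)^{d_y}b^{d_x}$. Two distinct functions have disjoint supports unless they share the cube $a$ and belong to different streams. For such a pair, put $\Theta(u)=\int\psi(y)\psi(y+u)\,dy$. Then
$$
\langle\phi_{a,\omega},\phi_{a,\tilde\omega}\rangle=\pm(\kappa\ell)^{d_y}\int\chi_a(x)^2\,\big(\partial_1^{2d_x+2}\Theta\big)\Big(\frac{y_\omega(x)-y_{\tilde\omega}(x)}{\kappa\ell}\Big)dx .
$$

On the support of $\chi_a$, only the first coordinate of the argument varies. It is affine in $x$, with gradient $2\nu/(\kappa b)$ for some $\nu\in\mathbb Z^{d_x}\setminus\{0\}$. For fixed $a$ and $\omega$, the vector $\nu$ determines $\tilde\omega''$. Integrate by parts $2d_x+2$ times in a coordinate where $|\nu_l|$ is largest. This gives
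$$
|\langle\phi_{a,\omega},\phi_{a,\tilde\omega}\rangle|\le C\sigma^2(\kappa/|\nu|)^{2d_x+2},
$$
with $C$ independent of $\kappa$.

For a given $\nu$, the inner product vanishes unless $p_{\tilde\omega'}$ lies within $C\ell$ of a certain segment of length $O(|\nu|\ell)$. This leaves $O(|\nu|)$ values of $\tilde\omega'$. The absolute values of the off-diagonal entries in each row of the Gram matrix therefore sum to at most
$$
C\sigma^2\kappa^{2d_x+2}\sum_{\nu\ne0}|\nu|^{-2d_x-1}.
$$
The series converges, so this is at most $\sigma^2$ for small $\kappa$. By Gershgorin's theorem, the smallest eigenvalue of the Gram matrix is at least $\sigma^2$. ∎

## References

1. S. Park, K.-S. Moon, and H. Kim, *Minimax rates for conditional generative learning under Wasserstein loss*, arXiv:2610.35490, 2026.
2. N. Schreuder, V.-E. Brunel, and A. Dalalyan, *Statistical guarantees for generative models without domination*, Proc. Algorithmic Learning Theory, PMLR 132, 2021.
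3. J. Lee, H. K. Kwon, and M. Chae, *Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks*, arXiv:2202.02890.
4. A. Stéphanovitch, E. Aamari, and C. Levrard, *Wasserstein generative adversarial networks are minimax optimal distribution estimators*, Ann. Statist. 52 (2024).
5. J. Niles-Weed and Q. Berthet, *Minimax estimation of smooth densities in Wasserstein distance*, Ann. Statist. 50 (2022).
6. R. Tang and Y. Yang, *Minimax rate of distribution estimation on unknown submanifolds under adversarial losses*, Ann. Statist. 51 (2023).
7. R. Tang and Y. Yang, *Minimax optimal rates for regression on manifolds and distributions*, arXiv:2506.07504, 2025.
8. S. Tamano and M. Imaizumi, *Extended Wasserstein-GAN approach to causal distribution learning: density-free estimation and minimax optimality*, arXiv:2605.10206, 2026.
9. Y. G. Yatracos, *Rates of convergence of minimum distance estimators and Kolmogorov's entropy*, Ann. Statist. 13 (1985).
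10. Y. Baraud, *Estimator selection with respect to Hellinger-type risks*, Probab. Theory Related Fields 151 (2011).
11. S. Ghosal and A. W. van der Vaart, *Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities*, Ann. Statist. 29 (2001).
12. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique, 1980–1981.
13. B. Carl, I. Kyrezi, and A. Pajor, *Metric entropy of convex hulls in Banach spaces*, J. London Math. Soc. 60 (1999).
14. I. N. Bernstein, *The analytic continuation of generalized functions with respect to a parameter*, Funct. Anal. Appl. 6 (1972).
15. L. Lipshitz, *The diagonal of a D-finite power series is D-finite*, J. Algebra 113 (1988).
16. Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983).
17. H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).
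18. R. Kaufman, *A singular map of a cube onto a square*, J. Differential Geom. 14 (1979).
19. R. Beran, A. Feuerverger, and P. Hall, *On nonparametric estimation of intercept and slope distributions in random coefficient regression*, Ann. Statist. 24 (1996).
20. R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
21. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
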